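\documentclass[twoside]{article}
\usepackage{amsmath,amsthm,amssymb,amscd}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\sgn}{sgn}

\title{Hirzebruch classes and motivic Chern classes\\
without weak factorization or Hodge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short construction of the {\em motivic Chern class transformation\/} $mC_*$ and the {\em Hirzebruch class transformation\/} $T_{y*}$ of Brasselet, Sch\"urmann and Yokura. It applies over every field of characteristic $0$ and to compact complex spaces.

The class of a smooth variety is defined by the differential forms on a normal crossing completion which vanish along the boundary. One exact sequence, one computation on affine space and Hironaka's theorems show that this class is well defined and additive. We use no weak factorization, no Hodge theory and no hyperresolutions.

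We also recover the unification of the Chern, Todd and $L$-class transformations. For the last of these we construct the {\em selfduality transformation\/} $sd$, with coefficients in any subfield of $\bb{R}$, from a fixed point formula for $\bb{C}^*$-actions.
\end{abstract}

\section*{Introduction}

In this paper we reprove the main theorem of \cite{BSY} on characteristic classes of singular spaces, and we treat both of its settings at once. In the {\em algebraic context\/} a variety is a separated scheme of finite type over a field $k$ of characteristic $0$. In the {\em analytic context\/} $X$ is a compact complex space, and a variety over $X$ is the complement $V$ of a closed analytic subset in a compact space $\bar V$ mapping to $X$. Here $\bar V$ is given up to modifications away from $V$, and subvarieties of $V$ are required to have analytic closure.

The group $K_0(var/X)$ has one generator $[V\to X]$ for each isomorphism class of varieties over $X$, and one relation
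\begin{equation}\label{eq:add}\tag{add}
[V\to X]=[Z\to X]+[V\setminus Z\to X]
\end{equation}
for each closed subvariety $Z\subset V$. This relation ignores nilpotents, so we take all varieties over $X$ to be reduced. We write $G_0(X)$ for the Grothendieck group of coherent sheaves, and $H_*(X)$ for the Chow group or, over $\bb{C}$, the even Borel--Moore homology.

The theorem of \cite{BSY} asserts that there are unique homomorphisms
\[
mC_*:K_0(var/X)\to G_0(X)\otimes\bb{Z}[y],\qquad
T_{y*}:K_0(var/X)\to H_*(X)\otimes\bb{Q}[y]
\]
which commute with proper pushdown and satisfy, for $X$ smooth,
\[
mC_*([id_X])=\sum_p\,[\Omega^p_X]\,y^p,\qquad T_{y*}([id_X])=T_y^*(TX)\cap[X].
\]
Here $T_y^*$ is the Hirzebruch class. These are Theorems \ref{thm:mC} and \ref{thm:Ty} below. Moreover $T_{y*}$ unifies the Chern, Todd and $L$-class transformations:
\begin{equation}\label{eq:unify}
T_{-1*}=(c_*\otimes\bb{Q})\circ e,\qquad T_{0*}=td_*\circ mC_0,\qquad T_{1*}=L_*\circ sd .
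\end{equation}
The notation is recalled in Sections \ref{sec:Ty} and \ref{sec:L}. As in \cite{BSY}, the classical transformations $c_*$, $td_*$ and $L_*$ are taken as given.\\

The difficulty is the existence of $mC_*$. In \cite{BSY} it is derived from any one of the following:
\begin{itemize}
\item the Du Bois complex, constructed by mixed Hodge theory \cite{DB} or by descent along cubical hyperresolutions \cite{GNA};
\item Bittner's presentation of $K_0(var/X)$ \cite{Bi}, which rests on the weak factorization theorem \cite{AKMW}, together with the blow-up formula of Gros \cite{Gr};
\item M.~Saito's mixed Hodge modules.
\end{itemize}
For $X$ a point there is also a recent approach through motivic homotopy theory \cite{AnSS}. We need none of these. Our only substantial input is resolution of singularities, in the following form.

Let $U$ be a smooth variety with a morphism to $X$. A {\em completion\/} $(Y,D)$ of $U$ consists of a smooth variety $Y$, a proper map $g:Y\to X$ and a simple normal crossing (snc) divisor $D$ with $Y\setminus D=U$ over $X$. A {\em morphism\/} of completions $Y'\to Y$ is a morphism which is the identity on $U$. Since $U$ is dense, there is at most one. It is a proper map over $X$, and $D'$ is the inverse image of $D$. Blowing up a smooth center which lies in $D$ and has normal crossings with $D$ gives a new completion. We call a finite composition of such blow-ups a {\em tower\/}.

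\begin{thm}[Hironaka]\label{thm:H}
Let $U$ be as above.
\begin{enumerate}
\item $U$ has a completion $(Y,D)$. Given a smooth connected closed subvariety $C\subset U$, one can arrange that its closure $\bar C$ is smooth and has normal crossings with $D$.
\item Given two completions $Y_0$ and $Y_1$, there is a tower $Y_2\to Y_0$ such that $Y_2$ also has a morphism to $Y_1$.
\end{enumerate}
\end{thm}

Part (1) is resolution and embedded resolution \cite{H1,BM}, applied to a compactification \cite{Na}. Part (2) is elimination of indeterminacy: the graph of $Y_0\dashrightarrow Y_1$ is dominated by the blow-up of an ideal which is trivial on $U$ (see \cite[5.7.12]{RG}, or \cite{H2} in the analytic context), and one principalizes this ideal \cite{H1,BM}.

We define
\begin{equation}\label{eq:def}
mC_*([U\to X]):=\sum_{p,q}\,(-1)^q\,\bigl[R^qg_*\bigl(\Omega^p_Y(\log D)(-D)\bigr)\bigr]\,y^p .
\end{equation}
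A local computation shows that these sheaves on $X$ do not change in a tower. The same computation gives additivity. If we only knew that their {\em classes\/} do not change, we would have to join any two completions by blow-ups and blow-downs, and this is weak factorization. But the {\em sheaves\/} are related by pullback maps, and for maps the domination in part (2) is enough. The whole proof is contained in Sections \ref{sec:forms} and \ref{sec:mC}.

Section \ref{sec:L} is needed only for the last identity in (\ref{eq:unify}). The transformation $sd$ which occurs there is obtained in \cite[thm.4.2]{BSY} from Bittner's presentation. For real coefficients, a second construction by Hodge modules is given in \cite{FPS}. We obtain it instead by joining two completions by a variety with a $\bb{C}^*$-action. In the resulting fixed point formula, all fixed components in the boundary cancel.

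\begin{rem}
Most of our ingredients have a history. Formula (\ref{eq:def}) is a known consequence of the theorem \cite{MS,We}. Aluffi \cite{Al} for Chern classes, and Feh\'er, Rim\'anyi and Weber \cite{FRW} for motivic Chern classes, take a normal crossing completion as the definition and then use weak factorization. The domination argument of Lemma \ref{lem:indep} goes back to Hironaka's proof of the birational invariance of $H^q(Y,\cO_Y)$ \cite{H1}, and it is also used in \cite{GNA}. Invariance of logarithmic forms under blow-ups appears in \cite{BPO,KM}, and the device of adding a boundary component in \cite{BPO}. The passage from completions to arbitrary varieties follows Bittner \cite{Bi}. Our contribution to the construction of $mC_*$ is to show that the single elementary Lemma \ref{lem:bl} replaces both descent theory and weak factorization. The sources of Section \ref{sec:L} are given there.
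\end{rem}

\tableofcontents

\section{Forms vanishing along the boundary}\label{sec:forms}

Smooth closed subvarieties $Z_1,\dots,Z_m$ of a smooth variety $Y$ have {\em normal crossings\/} if locally there is an \'etale map $Y\to\bb{A}^n$ (a chart, in the analytic context) for which each $Z_i$ is empty or the inverse image of a coordinate subspace. For $Z=\bigcup Z_i$ we put
\[
\Omega^p_{Y,Z}:=\ker\Bigl(\Omega^p_Y\to\bigoplus\nolimits_i\Omega^p_{Z_i}\Bigr).
\]
A connected smooth variety which maps into $Z$ maps into some $Z_i$. Hence this coherent sheaf depends only on $Z$. For the same reason, a morphism $\pi:Y'\to Y$ with $\pi(Z')\subset Z$ induces a functorial pullback $\pi^*:\Omega^p_{Y,Z}\to\pi_*\Omega^p_{Y',Z'}$.

A form $\sum f_J\,dx_J$ restricts to zero on $\{x_i=0\}$ if and only if $x_i$ divides $f_J$ whenever $i\notin J$. So for an snc divisor $D$ we have
\begin{equation}\label{eq:log}
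\Omega^p_{Y,D}=\Omega^p_Y(\log D)(-D).
\end{equation}

The next two lemmas are local on $Y$. Kernels, blow-ups and proper direct images commute with \'etale base change and with analytification. In both proofs we may therefore assume that $Y$ is the algebraic variety $\bb{A}^n$ and that the given smooth subvarieties are coordinate subspaces.

\begin{lem}\label{lem:res}
If $H,Z_1,\dots,Z_m$ have normal crossings, then restriction to $H$ gives an exact sequence
\[
0\to\Omega^p_{Y,Z\cup H}\to\Omega^p_{Y,Z}\to\Omega^p_{H,Z\cap H}\to0 .
\]
\end{lem}

\begin{proof}
Only surjectivity needs proof. The coordinate projection $\rho:\bb{A}^n\to H$ maps each $Z_i$ into $Z_i\cap H$. So a section $\omega$ of $\Omega^p_{H,Z\cap H}$ lifts to the section $\rho^*\omega$ of $\Omega^p_{Y,Z}$.
\end{proof}

\begin{lem}\label{lem:bl}
Let $D\subset Y$ be an snc divisor, and let $C\subset Y$ be a smooth closed subvariety of codimension $r\ge1$ having normal crossings with $D$. Let $\pi:Y'\to Y$ be the blow-up of $C$, and let $D'$ be the snc divisor $\pi^{-1}(D\cup C)$. Then
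\[
\pi^*:\Omega^p_{Y,D\cup C}\stackrel{\sim}{\longrightarrow}\pi_*\Omega^p_{Y',D'}
\qquad\text{and}\qquad R^q\pi_*\Omega^p_{Y',D'}=0\quad\text{for }q>0 .
\]
\end{lem}

\begin{proof}
Let $C=\{x_1=\dots=x_r=0\}$. For $r=1$ the map $\pi$ is the identity, so let $r\ge2$. We use induction on the number $s$ of hyperplanes $\{x_i=0\}$ with $i\le r$ which do not belong to $D$.

Suppose $s=0$, so that $C\subset D$. A typical chart of $Y'$ is given by $x_i=u_1u_i$ for $2\le i\le r$ and $x_i=u_i$ otherwise. There $dx_i/x_i=du_1/u_1+du_i/u_i$ for $2\le i\le r$. It follows that
\[
\pi^*\Omega^p_Y(\log D)=\Omega^p_{Y'}(\log D')\qquad\text{and}\qquad\pi^*D=D'+(r-1)E,
\]
with $E$ the exceptional divisor. By (\ref{eq:log}) we get $\Omega^p_{Y',D'}=\pi^*\Omega^p_{Y,D}\otimes\cO((r-1)E)$. By the projection formula it remains to see that $R\pi_*\cO((r-1)E)=\cO_Y$. In degree $0$ this holds because $C$ has codimension at least $2$. For the higher degrees, note that $Y'$ is the total space of $\cO(-1)$ on $\bb{P}^{r-1}\times\bb{A}^{n-r}$, and that $\cO(E)$ is the pullback of $\cO(-1)$. So for $q>0$
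\[
H^q\bigl(Y',\cO((r-1)E)\bigr)=\bigoplus_{j\ge1-r}H^q\bigl(\bb{P}^{r-1}\times\bb{A}^{n-r},\cO(j)\bigr)=0 .
\]

Now suppose that $H=\{x_r=0\}$ does not belong to $D$. Its strict transform $H'$ is the blow-up of $H$ along $C$. By Lemma \ref{lem:res} we have two exact sequences, and $\pi^*$ maps the first to the second:
\begin{gather*}
0\to\Omega^p_{Y,D\cup H}\to\Omega^p_{Y,D\cup C}\to\Omega^p_{H,(D\cap H)\cup C}\to0,\\
0\to\Omega^p_{Y',D'\cup H'}\to\Omega^p_{Y',D'}\to\Omega^p_{H',D'\cap H'}\to0 .
\end{gather*}
The outer terms belong to the triples $(Y,D\cup H,C)$ and $(H,D\cap H,C)$. Each of these has $s-1$ missing hyperplanes, so the claim holds for them. The long exact sequence of $R\pi_*$ and the five lemma give it for the middle term.
\end{proof}

\section{Motivic Chern classes from completions}\label{sec:mC}

Let $U$ be a smooth variety with a morphism to $X$. For a completion $(Y,D)$ with structure map $g$, consider the coherent sheaves
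\[
\mathcal{H}^{p,q}(Y):=R^qg_*\Omega^p_{Y,D}
\]
on $X$. Pullback of forms makes them contravariant for morphisms of completions. By Lemma \ref{lem:bl} with $C\subset D$ and the Leray spectral sequence, {\em every tower induces an isomorphism\/} on $\mathcal{H}^{p,q}$.

\begin{lem}\label{lem:indep}
Up to isomorphism, $\mathcal{H}^{p,q}(Y)$ depends only on $U\to X$.
\end{lem}

\begin{proof}
Let $Y_0$ and $Y_1$ be completions. Three applications of Theorem \ref{thm:H}(2) give morphisms of completions $Y_4\to Y_3\to Y_2\to Y_1$ and towers $Y_{i+2}\to Y_i$ for $i=0,1,2$. Consider
\[
\begin{CD}
\mathcal{H}^{p,q}(Y_1)@>a>>\mathcal{H}^{p,q}(Y_2)@>b>>\mathcal{H}^{p,q}(Y_3)@>c>>\mathcal{H}^{p,q}(Y_4).
\end{CD}
\]
Since morphisms of completions are unique, $ba$ and $cb$ are induced by towers, and so they are isomorphisms. Thus $b$ is both surjective and injective, and then $a$ is an isomorphism too. Hence $\mathcal{H}^{p,q}(Y_1)\simeq\mathcal{H}^{p,q}(Y_2)\simeq\mathcal{H}^{p,q}(Y_0)$.
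\end{proof}

So the right hand side of (\ref{eq:def}) is a well defined element
\[
m(U):=\sum_p\,g_*[\Omega^p_{Y,D}]\,y^p\in G_0(X)\otimes\bb{Z}[y].
\]

\begin{lem}\label{lem:add}
For every smooth connected closed subvariety $C\subset U$ one has
\begin{equation}\label{eq:sm}\tag{sm}
m(U)=m(C)+m(U\setminus C).
\end{equation}
\end{lem}

\begin{proof}
This is clear if $C$ is a component of $U$. Otherwise choose $(Y,D)$ as in Theorem \ref{thm:H}(1), let $\pi:Y'\to Y$ be the blow-up of $\bar C$, and put $D'=\pi^{-1}(D\cup\bar C)$. Then $(\bar C,D\cap\bar C)$ is a completion of $C$, and $(Y',D')$ is a completion of $U\setminus C$. Lemmas \ref{lem:res} and \ref{lem:bl} give in $G_0(Y)$
\[
[\Omega^p_{Y,D}]=[\Omega^p_{\bar C,D\cap\bar C}]+[\Omega^p_{Y,D\cup\bar C}]
=[\Omega^p_{\bar C,D\cap\bar C}]+\pi_*[\Omega^p_{Y',D'}] .
\]
Now apply $g_*$.
\end{proof}

The step from smooth to arbitrary varieties is formal.

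\begin{lem}\label{lem:ext}
Let $m$ be any function from isomorphism classes of maps $U\to X$, with $U$ smooth, to an abelian group. If $m(\emptyset)=0$ and (\ref{eq:sm}) holds, then $[U\to X]\mapsto m(U)$ extends to a homomorphism on $K_0(var/X)$.
\end{lem}

\begin{proof}
Removing one component at a time, we get (\ref{eq:sm}) for all smooth closed $C$. By a {\em stratification\/} of a variety $V$ we mean a partition into smooth locally closed subvarieties $S_1,\dots,S_N$ such that each $S_1\cup\dots\cup S_j$ is closed. The iterated singular loci provide one. If $V$ is smooth, then $\sum m(S_i)=m(V)$, by (\ref{eq:sm}) for $S_1\subset V$ and induction on $N$.

Let $(S_i)$ and $(S'_j)$ be two stratifications of an arbitrary $V$. Choose a stratification $(R_{ijl})_l$ of each $S_i\cap S'_j$. In lexicographic order, the $R_{ijl}$ with $i$ fixed stratify $S_i$, and those with $j$ fixed stratify $S'_j$. Therefore
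\[
\sum m(S_i)=\sum m(R_{ijl})=\sum m(S'_j),
\]
and we define $m(V)$ to be this sum. If $Z\subset V$ is closed, a stratification of $Z$ followed by one of $V\setminus Z$ is a stratification of $V$. This proves (\ref{eq:add}).
\end{proof}

\begin{thm}[{\cite[thm.2.1]{BSY}}]\label{thm:mC}
In both the algebraic and the analytic context, there is exactly one family of homomorphisms
\[
mC_*:K_0(var/X)\to G_0(X)\otimes\bb{Z}[y]
\]
which commutes with proper pushdown and satisfies $mC_*([id_X])=\sum_p[\Omega^p_X]\,y^p$ for all smooth pure dimensional $X$.
\end{thm}

\begin{proof}
By the three lemmas, (\ref{eq:def}) defines a homomorphism. If $h:X\to X'$ is proper, then a completion over $X$ is also one over $X'$, and $(hg)_*=h_*g_*$ on $G_0$. So $mC_*$ commutes with $h_*$. For $X$ smooth, the completion $(X,\emptyset)$ of $id_X$ gives the normalization.

For uniqueness, we use stratifications, the relation $[U\to X]=[Y\to X]-[D\to X]$ and induction on the dimension. They show that
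\begin{equation}\label{eq:gen}\tag{gen}
\begin{gathered}
K_0(var/X)\text{ is generated by the classes }g_*[id_Y],\\
\text{with $Y$ smooth and connected and $g:Y\to X$ proper.}
\end{gathered}
\end{equation}
The two conditions prescribe the values on these classes.
\end{proof}

\begin{ex}
Let $X$ be a point. The completion $(\bb{P}^1,\infty)$ of $\bb{A}^1$ has $\Omega^0_{Y,D}=\cO(-1)$ and $\Omega^1_{Y,D}=\cO(-2)$. So $mC_*([\bb{A}^1])=-y$.
\end{ex}

\section{Hirzebruch classes and their specializations}\label{sec:Ty}

The passage to homology is the one of \cite{Yo,BSY}, and we include it for completeness. Let $\widetilde T^*_y$ and $T^*_y$ be the multiplicative characteristic classes \cite{Hz} of the power series
\[
\widetilde Q_y(\alpha)=\frac{\alpha(1+ye^{-\alpha})}{1-e^{-\alpha}},\qquad
Q_y(\alpha)=\frac{\widetilde Q_y((1+y)\alpha)}{1+y}=\frac{\alpha(1+y)}{1-e^{-\alpha(1+y)}}-\alpha y .
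\]
Both series lie in $\bb{Q}[y][[\alpha]]$. For $y=-1,0,1$ the series $Q_y$ becomes $1+\alpha$, $\alpha/(1-e^{-\alpha})$ and $\alpha/\tanh\alpha$. So $T^*_y$ becomes the Chern class $c^*$, the Todd class $td^*$ and the $L$-class $L^*$.

The singular Riemann--Roch theorem (\cite{BFM}, \cite[sec.18.3]{Fu}, and \cite{Le} in the analytic context) provides a homomorphism $td_*:G_0(X)\to H_*(X)\otimes\bb{Q}$ commuting with proper pushdown. For a vector bundle $\mathcal E$ on a smooth $X$ it satisfies $td_*[\mathcal E]=ch(\mathcal E)\,td^*(TX)\cap[X]$.

\begin{thm}[{\cite[thm.3.1]{BSY}}]\label{thm:Ty}
In both contexts there are unique homomorphisms
\[
T_{y*},\ \widetilde T_{y*}:K_0(var/X)\to H_*(X)\otimes\bb{Q}[y]
\]
which commute with proper pushdown and, for smooth pure dimensional $X$, send $[id_X]$ to $T^*_y(TX)\cap[X]$ and $\widetilde T^*_y(TX)\cap[X]$ respectively.
\end{thm}

\begin{proof}
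Put $\widetilde T_{y*}:=td_*\circ mC_*$. Define $T_{y*}$ by multiplying the component of $\widetilde T_{y*}$ of (complex) dimension $i$ by $(1+y)^{-i}$. Both commute with proper pushdown.

Let $X$ be smooth of dimension $n$, with Chern roots $\alpha_j$. Then $\sum_p ch(\Omega^p_X)y^p=\prod_j(1+ye^{-\alpha_j})$, which gives the normalization of $\widetilde T_{y*}$. The component of dimension $i$ has degree $n-i$ in the $\alpha_j$. So multiplying it by $(1+y)^{-i}$ amounts to replacing each $\alpha_j$ by $(1+y)\alpha_j$ and dividing by $(1+y)^n$. This gives the normalization of $T_{y*}$. Finally (\ref{eq:gen}) gives uniqueness, and it shows that all values of $T_{y*}$ are polynomial in $y$.
\end{proof}

Let $F(X)$ be the group of constructible functions. The homomorphism $e:K_0(var/X)\to F(X)$ takes the Euler characteristic with compact support of the fibers. It commutes with proper pushdown, and $e([id_X])=1_X$. The Chern class transformation $c_*:F(X)\to H_*(X)$ \cite{Ma,Ke} commutes with proper pushdown, and $c_*(1_X)=c^*(TX)\cap[X]$ for $X$ smooth. Let $mC_0$ be the value of $mC_*$ at $y=0$.

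\begin{cor}\label{cor:unify}
One has $T_{-1*}=(c_*\otimes\bb{Q})\circ e$ and $T_{0*}=td_*\circ mC_0$.
\end{cor}

\begin{proof}
In each identity, both sides commute with proper pushdown and agree on $[id_Y]$ for $Y$ smooth. Now use (\ref{eq:gen}).
\end{proof}

\section{Comparison with $L$-classes}\label{sec:L}

We now work over $\bb{C}$, in either context, and fix a subfield $\bb{K}\subset\bb{R}$. Let $\Omega(X)$ be Youssin's cobordism group of symmetric and skew-symmetric Verdier selfdual constructible complexes of $\bb{K}$-vector spaces on $X$. It is covariant for proper maps. We use two general facts from \cite{You}:
\begin{itemize}
\item[(a)] A selfdual complex has the same class as its perverse cohomology ${}^p\mathcal H^0$.
\item[(b)] A selfdual perverse sheaf has class $0$ if it has a subobject equal to its own orthogonal.
\end{itemize}
In particular $\Omega(X)$ is a module over the Witt ring $W(\bb{Q})$, where $\langle a\rangle$ multiplies a pairing by $a$.

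Let $Y$ be smooth of pure dimension $n$. Multiplication and the complex orientation make $\bb{K}_Y[n]$ selfdual. For $g:Y\to X$ proper we put
\[
\sigma(Y):=[Rg_*\bb{K}_Y[n]]\in\Omega(X),
\]
and we extend $\sigma$ additively to disjoint unions. Our aim is to extend $\sigma$ to $K_0(var/X)$. Pullback maps do not respect these pairings in general, so we need a substitute for Lemma \ref{lem:indep}.\\

Let $\bb{C}^*$ act on a smooth variety $M$, and let $f:M\to X$ be proper and invariant. Each component $F$ of the fixed locus is smooth. If $F$ has codimension $d$, then $\bb{C}^*$ acts on its normal bundle $N_F$ with nonzero integer weights $w_1,\dots,w_d$. We put $w_F=\prod w_i$, and we call $F$ {\em odd\/} if $d$ is odd.

The next two lemmas are relative versions of the fixed point formula for the signature \cite{AH}. The use of the orbit space is classical (compare \cite{KR}), as is the bordism invariance of such classes (compare \cite{Wo}). In both proofs we may assume that $M$ is connected and that the action is effective. Indeed, a trivial action has no odd $F$, and dividing by a kernel of order $a$ multiplies $\langle w_F\rangle$ by the same unit $\langle a\rangle$ for all odd $F$. The weights at each $F$ then have greatest common divisor $1$.

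\begin{lem}\label{lem:fix1}
One has $\sum_{F\ \mathrm{odd}}\langle w_F\rangle\,\sigma(F)=0$ in $\Omega(X)$.
\end{lem}

\begin{proof}
Let $n=\dim M$. Let $\widetilde M$ be the real oriented blow-up of $M$ along the fixed locus, in which each $F$ is replaced by the sphere bundle $S(N_F)$. The circle acts on $\widetilde M$ with finite stabilizers. So $\Sigma=\widetilde M/S^1$ is an oriented orbifold of real dimension $2n-1$, with boundary
\[
P=\coprod\nolimits_F P_F,\qquad P_F=S(N_F)/S^1 .
\]
We orient $P$ so that the direction away from $F$, the direction of the action and the orientation of $P$ together give the orientation of $M$. Up to one global sign, this is the boundary orientation. The map $f$ induces proper continuous maps $h:\widetilde M\to X$ and $g:\Sigma\to X$. Put
\[
\mathcal L=Rg_*\bb{K}_\Sigma[n-1],\qquad\mathcal F=Rg_*\bb{K}_P[n-1].
\]

We first compute the class of the selfdual complex $\mathcal F$. The bundle $\rho:P_F\to F$ has a connected structure group and fiber $P_w=S^{2d-1}/S^1$, where $S^1$ acts with weights $w_j$. The map $(r_je^{i\theta_j})\mapsto(r_je^{iw_j\theta_j})$ induces a map $\bb{P}^{d-1}\to P_w$ of degree $w_F$. It is the quotient by a finite group of diagonal matrices, so it is an isomorphism on rational cohomology. Thus the intersection form on $H^{d-1}(P_w;\bb{Q})$ is $\langle w_F\rangle$ for $d$ odd, and this group vanishes for $d$ even. Now
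\[
{}^p\mathcal H^0\bigl(R\rho_*\bb{K}_{P_F}[n-1]\bigr)=\bigl(R^{d-1}\rho_*\bb{K}_{P_F}\bigr)[n-d]
\]
is a shifted constant sheaf carrying this form. No sign arises from the shifts, because $d-1$ is even in the nonzero case. Applying (a) on each $F$ and pushing down to $X$, we get
\[
[\mathcal F]=\sum_{F\ \mathrm{odd}}\langle w_F\rangle\,\sigma(F).
\]

Next we check that the bounded complex $\mathcal L$ is constructible. The direct image of $\bb{K}_{\widetilde M}$ on $M$ is constructible, and hence so is $Rh_*\bb{K}$. The Gysin sequence of $\widetilde M\to\Sigma$ reads
\[
R^{i-1}h_*\bb{K}\to R^{i-2}g_*\bb{K}\to R^ig_*\bb{K}\to R^ih_*\bb{K}\to R^{i-1}g_*\bb{K}.
\]
So $R^ig_*\bb{K}$ is constructible, by induction on $i$.

Finally, Poincar\'e--Lefschetz duality for the rational homology manifold with boundary $(\Sigma,P)$ gives a distinguished triangle
\[
\begin{CD}\mathcal L@>u>>\mathcal F@>\pm\bb{D}u>>\bb{D}\mathcal L@>[1]>>\end{CD}
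\]
with $\bb{D}$ the Verdier dual. By the long exact perverse cohomology sequence, the image of ${}^p\mathcal H^0(u)$ is the kernel of ${}^p\mathcal H^0(\bb{D}u)$. So it equals its own orthogonal, and $[\mathcal F]=0$ by (a) and (b).
\end{proof}

For $\bb{K}=\bb{R}$ the next lemma says the same as the previous one. Its proof is needed only for smaller fields.

\begin{lem}\label{lem:fix2}
One has $\sum_{F\ \mathrm{odd}}\sgn(w_F)\,\sigma(F)=0$ in $\Omega(X)$.
\end{lem}

\begin{proof}
Call this sum $\beta$. For each prime $\ell$ there are additive maps $\rho_\ell,\partial_\ell:W(\bb{Q})\to W(\bb{F}_\ell)$ with the following values, for $u$ prime to $\ell$:
\[
\rho_\ell\langle\ell^vu\rangle=\langle\bar u\rangle,\qquad
\partial_\ell\langle\ell^vu\rangle=\begin{cases}\langle\bar u\rangle&\text{for $v$ odd,}\\0&\text{for $v$ even.}\end{cases}
\]
The signature and the $\partial_\ell$ give an isomorphism $W(\bb{Q})\simeq\bb{Z}\oplus\bigoplus_\ell W(\bb{F}_\ell)$ \cite[IV.1, IV.2]{MH}. We prove by induction on $\dim M$ the stronger statement
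\[
\alpha(M):=\sum_{F\ \mathrm{odd}}\langle w_F\rangle\otimes\sigma(F)=0\quad\text{in }W(\bb{Q})\otimes_{\bb{Z}}\Omega(X).
\]
It is enough to show $(\partial_\ell\otimes1)\alpha(M)=0$ for all $\ell$. For then $\alpha(M)=\langle1\rangle\otimes\beta$, and multiplying out gives $\beta=0$ by Lemma \ref{lem:fix1}.

For an odd $F$, let $n_j$ be the number of its weights divisible by $\ell^j$. Then $w_F$ has $\ell$-adic valuation $n_1+n_2+\cdots$, so
\[
\partial_\ell\langle w_F\rangle=\sum_{j\ge1,\ n_j\ \mathrm{odd}}
\Bigl((-1)^{n_1+\dots+n_{j-1}}\prod_{\ell^j\nmid w_i}\rho_\ell\langle w_i\rangle\Bigr)\cdot
\rho_\ell\Bigl\langle\prod_{\ell^j\mid w_i}w_i\Bigr\rangle .
\]
Indeed, the terms of this sum are $\pm\rho_\ell\langle w_F\rangle$, with alternating signs starting from $+$.

Let $G$ be the component containing $F$ of the fixed locus of the group $\mu_{\ell^j}$ of $\ell^j$-th roots of unity. It is smooth and $\bb{C}^*$-invariant, and $\dim G<\dim M$ because the action is effective. The normal weights of $F$ in $G$ are the $n_j$ weights divisible by $\ell^j$. So the condition that $F$ is odd in $M$ and $n_j$ is odd means that $G$ has even codimension and $F$ is odd in $G$. The other weights, taken modulo $\ell^j$, are the characters of $\mu_{\ell^j}$ on the normal bundle of $G$, so they depend only on $j$ and $G$. These residues determine $\rho_\ell\langle w_i\rangle$ for $\ell^j\nmid w_i$, and also the numbers $n_1-n_j,\dots,n_{j-1}-n_j$. As $n_j$ is odd, the large bracket is an element $c_{j,G}\in W(\bb{F}_\ell)$ depending only on $j$ and $G$. Summing over $j$ and over the $G$ of even codimension which contain an odd $F$, we get
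\[
(\partial_\ell\otimes1)\alpha(M)=\sum_{j,G}c_{j,G}\cdot(\rho_\ell\otimes1)\alpha(G),
\]
which is $0$ by induction.
\end{proof}

We apply this formula to W{\l}odarczyk's birational cobordism \cite{Wl,AKMW}. Its construction requires only the equivariant form of resolution of singularities.

\begin{thm}[{\cite[sec.12, 13]{BM}, \cite[sec.3]{BM2}}]\label{thm:eq}
Let $\bb{C}^*$ act on a reduced complex variety or compact complex space $B_0$, and let $\Delta_0$ be the support of an invariant effective Cartier divisor. Then there is an equivariant resolution $B\to B_0$ on which the inverse image of $\Delta_0$ is an snc divisor, and which is an isomorphism over the open set where $B_0$ is smooth and $\Delta_0$ is snc.
\end{thm}

For a completion $(Y,D)$ with boundary components $D_i$, put $D_I=\bigcap_{i\in I}D_i$, with $D_\emptyset=Y$, and
\[
\sigma(Y,D):=\sum\nolimits_I\,(-1)^{|I|}\sigma(D_I).
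\]
This sum does not change if we allow the smooth divisors $D_i$ to be empty or disconnected.

\begin{lem}\label{lem:cob}
The class $\sigma(Y,D)$ depends only on $U\to X$.
\end{lem}

\begin{proof}
Take $Y_0,\dots,Y_3$ as in the proof of Lemma \ref{lem:indep}. A tower is the blow-up of a single ideal which is trivial on $U$. If $Y_3\to Y_1$ is the blow-up of $\mathcal I$, then by the universal property $Y_3\to Y_2$ is the blow-up of $\mathcal I\cO_{Y_2}$. In view of the chain $Y_0\leftarrow Y_2\leftarrow Y_3\to Y_1$, it suffices to compare two completions $(Y,D)$ and $(Y',D')$ where $Y'$ is the blow-up of $Y$ in an ideal $\mathcal I$ which is trivial on $U$.

Let $\bb{C}^*$ act on $Y\times\bb{P}^1$ by scaling the coordinate $t$ of $\bb{P}^1$. Let $B_0$ be the blow-up of the subspace of $Y\times\{0\}$ defined by $(\mathcal I,t)$, and let $\Delta_0$ be the inverse image of $D$. The chart of $B_0$ belonging to a local section $a$ of $\mathcal I$ has coordinate ring $\cO_Y[\mathcal I/a][t/a]$. So it is the product of a chart of $Y'$ with $\bb{A}^1$, and there $\Delta_0=D'\times\bb{A}^1$. Hence the resolution $(B,\Delta)$ of Theorem \ref{thm:eq} changes nothing near the strict transform $Y'$ of $Y\times\{0\}$, near $Y\times\{\infty\}$, or on $U\times\bb{P}^1$. The fixed components of $B$ not contained in $\Delta$ are therefore the components of $Y'$, with normal weight $1$, and those of $Y\times\{\infty\}$, with normal weight $-1$. On them $\Delta$ cuts out $D'$ and $D$.

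The components $\Delta_i$ of $\Delta$ are invariant. We apply Lemma \ref{lem:fix2} to each intersection $\Delta_I$, including $\Delta_\emptyset=B$, and add the results with signs $(-1)^{|I|}$. Let us collect the terms lying in a given fixed component $F$ of $B$, of codimension $d$.

Put $J=\{i\mid F\subset\Delta_i\}$. For $i\in J$ the normal line of $\Delta_i$ along $F$ is a quotient of $N_F$, so it accounts for one of the weights, say $w_i$. For $i\notin J$ the normal line has weight $0$ at any $x\in F\cap\Delta_i$. Otherwise the fixed locus of $\Delta_i$ would have tangent space $T_xF$ at $x$, and so would contain $F$. Write $I=I'\sqcup I''$ with $I'=I\cap J$. Then $F\cap\Delta_I=F\cap\Delta_{I''}$, and its normal weights in $\Delta_I$ are those of $F$ with the $w_i$, $i\in I'$, removed. With $s_i=\sgn(w_i)$, the total contribution of $F$ is therefore
\[
c_F\sum_{I''\cap J=\emptyset}(-1)^{|I''|}\sigma(F\cap\Delta_{I''}),
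\]
where $c_F$ is the integer
\begin{align*}
c_F&=\sgn(w_F)\sum_{I'\subset J,\ d-|I'|\ \mathrm{odd}}\ \prod_{i\in I'}(-s_i)\\
&=\frac{\sgn(w_F)}{2}\Bigl(\prod_{i\in J}(1-s_i)-(-1)^d\prod_{i\in J}(1+s_i)\Bigr).
\end{align*}

Suppose $J\ne\emptyset$. A local equation of $D$ pulls back to an invariant function on $B$ with divisor $\sum m_i\Delta_i$, where all $m_i>0$. Its lowest order term at a point of $F$ is invariant too, so $\sum_{i\in J}m_iw_i=0$. Hence both signs occur among the $s_i$, and $c_F=0$. Only the two ends of $B$ remain, and they give $\sigma(Y',D')-\sigma(Y,D)=0$.
\end{proof}

\begin{thm}[{\cite[thm.4.2]{BSY}}]\label{thm:sd}
In the complex algebraic and in the analytic context, there is exactly one family of homomorphisms $sd:K_0(var/X)\to\Omega(X)$ which commutes with proper pushdown and satisfies $sd([id_X])=[\bb{K}_X[n]]$ for $X$ smooth of pure dimension $n$.
\end{thm}

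\begin{proof}
Let $Y$ be a smooth variety, proper over $X$. Let $C\subset Y$ be smooth and closed of codimension $r\ge1$, with blow-up $Y'$ and exceptional divisor $E$. The fixed locus of the blow-up of $Y\times\bb{P}^1$ along $C\times\{0\}$ has three parts: $Y'$ with weight $1$, $Y$ with weight $-1$, and a copy of $C$ with one weight $1$ and $r$ weights $-1$. In the exceptional divisor of this blow-up, the fixed locus consists of $E$ with weight $1$ and $C$ with $r$ weights $-1$. For these two varieties Lemma \ref{lem:fix2} gives
\[
\sigma(Y')-\sigma(Y)+\tfrac{1+(-1)^r}{2}\,\sigma(C)=0,\qquad
\sigma(E)-\tfrac{1-(-1)^r}{2}\,\sigma(C)=0 .
\]
Subtracting, we find
\begin{equation}\label{eq:bl}\tag{bl}
\sigma(Y')-\sigma(E)=\sigma(Y)-\sigma(C).
\end{equation}

By Lemma \ref{lem:cob} we can now put $m(U):=\sigma(Y,D)$ for smooth $U$. In the situation of the proof of Lemma \ref{lem:add}, $\bar C$ is transversal to all $D_I$. So the inverse image of $D_I$ is its blow-up along $\bar C\cap D_I$. The alternating sum of the relations (\ref{eq:bl}) for these blow-ups is
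\[
\sigma(Y',D')=\sigma(Y,D)-\sigma(\bar C,D\cap\bar C),
\]
which is (\ref{eq:sm}). Lemma \ref{lem:ext} then defines $sd$. Compatibility with pushdown, normalization and uniqueness follow as in Theorem \ref{thm:mC}.
\end{proof}

For compact $X$, let $L_*:\Omega(X)\to H_{2*}(X,\bb{Q})$ be the $L$-class transformation of Cappell and Shaneson \cite[sec.5]{CS}. It commutes with pushdown, and it sends $[\bb{K}_X[n]]$ to $L^*(TX)\cap[X]$ for $X$ smooth of pure dimension $n$. So the argument of Corollary \ref{cor:unify} gives the last identity in (\ref{eq:unify}).

\begin{cor}
For every compact complex algebraic variety or compact complex space $X$, one has $T_{1*}=L_*\circ sd$. \hfill$\Box$
\end{cor}

\end{document}
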